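# Triangle Groups: Ramanujan Systems and the Painlevé Property

Claude

*Autonomous unpublished manuscript*

**Abstract.** We decide the Painlevé property for the Maier equations and the Ramanujan systems of all hyperbolic triangle groups, with or without a cusp. The Maier equation always has this property, and we list all its solutions. The Ramanujan system of type $(m_1,m_2,m_3)$ has it if and only if $m_2=3$. In particular, contrary to published statements, every Chazy equation of order at least four attached to a Hecke or isosceles triangle group has multivalued solutions. We show that the fourth-order equation nevertheless has an open set of single-valued solutions, whose natural boundaries are quasicircles.

*2020 Mathematics Subject Classification:* 34M55; 11F12; 30F35

## 1 Introduction and discussion

A hyperbolic triangle with angles $\pi/m_1$, $\pi/m_2$, $\pi/m_3$, where $2\le m_1\le m_2\le m_3\le\infty$, determines a discrete subgroup of $\mathrm{PSL}(2,\mathbb R)$. The modular group has type $(2,3,\infty)$. Its Eisenstein series obey Ramanujan's three differential identities, and eliminating $E_4$ and $E_6$ leaves Chazy's equation for $E_2$. This equation has the Painlevé property: its solutions are all single-valued, although most have a movable natural boundary [9, 10].

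Building on [13], Ashok, Jatkar and Raman extended the Ramanujan identities to the Hecke groups $(2,m,\infty)$ in [2], and to the types $(m_1,m_2,\infty)$ in [3]. They derived two kinds of scalar equation from them. One is a third-order equation due to Maier [19], and the other is a Chazy equation of higher order. The Painlevé property is asserted for the Hecke Chazy equations in [2, Proposition 5.1], and for those of type $(M,M,\infty)$ in [3, Proposition 4.4]. The Maier equation and the remaining types are left open in [3, Section 4.2].

Several neighbouring results are known. Single-valuedness is understood for the three-dimensional Halphen systems [14] and for the Chazy XII equation [4, 9]. The Möbius orbits of solutions of Chazy's own equation are listed in [7]. Bogo and Nikdelan [5] attach three-dimensional systems to triangle groups using forms of rational weight, and Möbius-invariant equations of higher order occur in [6]. Deroin and Guillot [12] give general obstructions for foliated projective structures, which are the geometric counterpart of such equations. As far as we know, the questions of [2, 3] have not been decided.

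Section 2 sets up the equations for all hyperbolic types, including the cocompact ones. In Section 3 we show that every solution of the Maier equation is either rational or a Möbius transform of the quasi-automorphic solution. The Maier equation therefore **always** has the Painlevé property (Theorem 3.1).

In Section 4 we prove that the Ramanujan system, which is defined whenever $m_2<\infty$, has the Painlevé property **if and only if $m_2=3$** (Theorem 4.4). For $m_2\ge4$ the weight-two component itself can have infinitely many branches. The assertions of [2, 3] about Chazy equations thus hold in order three and fail in every higher order (Corollary 4.5 and Proposition 4.7).

The discrepancy has a simple source. The test of [11] is applied in [3] to one family of poles. That family is a Möbius image of the zero solution, so it cannot produce an obstruction. We find further poles, in general with non-real residues, from the eigenvalues of a random walk whose transition probabilities are the coefficients of the Ramanujan identities. A trace computation then shows that these poles have non-real resonances.

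Finally, we examine the fourth-order equation more closely (Theorem 4.8). A generic solution is single-valued exactly when a certain rational first integral lies in a compact set, and this set has non-empty interior. Single-valued and multivalued solutions thus both fill open sets of initial data. It would be interesting to know whether this coexistence persists in higher order.

## 2 Triangle groups and Ramanujan identities

We first fix notation and recall the classical link between Halphen systems and Schwarz functions. We then write the Ramanujan identities in a form suited to Section 4.

### 2.1 Triangle groups

For a type $\mathfrak t=(m_1,m_2,m_3)$, let $\alpha\ge\beta\ge\gamma$ be the reciprocals of $m_1,m_2,m_3$. We assume $\alpha+\beta+\gamma<1$, which forces $m_2\ge3$. Put

$$\kappa=1-\alpha-\beta,\qquad \nu=\kappa^2-\gamma^2,\qquad p=1-2\alpha,\qquad q=1-2\beta .$$

Then $0<\nu\le\kappa$, $p\ge0$, $q>0$ and $p+q=2\kappa$.

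A prime denotes $d/dz$, where $z=2\pi i\tau$, and $\{\cdot,\cdot\}$ is the Schwarzian derivative. The hauptmodul $j_{\mathfrak t}$ is meromorphic for $\operatorname{Im}\tau>0$ and invariant under the triangle group. It takes every value other than $0,1,\infty$ with non-zero derivative, and it solves [20]

$$\{j,z\}+\frac{j'^2}{2}\left(\frac{1-\beta^2}{j^2}+\frac{1-\alpha^2}{(j-1)^2}+\frac{\alpha^2+\beta^2-\gamma^2-1}{j(j-1)}\right)=0. \tag{2.1}$$

Equation (2.1) prescribes $\{z,j\}$. Hence every non-constant solution is locally $j_{\mathfrak t}\circ g$ for a Möbius map $g$.

All our equations are autonomous. We call a solution *single-valued* if meromorphic continuation along a closed path, whenever possible, returns the initial germ. An equation has the *Painlevé property* if all its solutions are single-valued. One cannot ask that all movable singularities be poles, since the automorphic solutions have natural boundaries.

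For a polynomial first-order system, multivaluedness is an open condition on the initial data, by continuous dependence. Our negative results therefore also hold if single-valuedness is required only of the general solution.

### 2.2 Halphen systems and Ramanujan systems

Given a function $u$, define $Df=f'-kuf$ on quantities $f$ of weight $2k$. The result has weight $2k+2$. A Möbius map $g$ acts by

$$u\mapsto g'\,(u\circ g)+g''/g',\qquad f\mapsto g'^k\,(f\circ g).$$

This action commutes with $D$ and preserves single-valuedness. The quantity $W=u^2-2u'$ has weight four.

The Halphen system, for $u$ and two unknowns $x,y$ of weight two, is

$$u'=\tfrac12(u^2-\nu xy),\qquad Dx=\beta x^2-(1-\alpha)xy,\qquad Dy=\alpha y^2-(1-\beta)xy. \tag{2.2}$$

For any non-constant $j$, the functions

$$x=-\frac{j'}{j},\qquad y=-\frac{j'}{j-1},\qquad u=\frac{j''}{j'}+(1-\beta)x+(1-\alpha)y \tag{2.3}$$

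satisfy the last two equations of (2.2), while the first becomes (2.1). Let $u_{\mathfrak t}$ be the function obtained from $j_{\mathfrak t}$. For a single cusp it is $\kappa E_{2,\mathfrak t}$ in the notation of [3].

**Lemma 2.1.** *If $(u,x,y)$ solves (2.2), with $xy\not\equiv0$ and $y/x$ non-constant, then $u$ is a Möbius transform of $u_{\mathfrak t}$.*

*Proof.* By (2.2), the logarithmic derivative of $y/x$ is $y-x$. So $j=y/(y-x)$ satisfies the first two formulas of (2.3). The equation for $Dx$ gives the third. Thus $j$ solves (2.1), and $j=j_{\mathfrak t}\circ g$. ∎

We also use a standard change of variable, compare [10]. Given $u$, choose a non-constant $s(z)$ with $s''=us'$. It is unique up to affine maps. Write each $f$ of weight $2k$ as $f=s'^k\hat f(s)$. Since $\{s,z\}=-W/2$, we have

$$\widehat{Df}=\frac{d\hat f}{ds},\qquad \{z,s\}=\frac12\hat W. \tag{2.4}$$

In particular, $\hat W$ determines $u$ up to a Möbius transformation.

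Now let $m_2<\infty$. Put $Z=xy$, $A_k=xy^{k-1}$ and $B_k=x^{k-1}y$, so that $A_2=B_2=Z$. Differentiating by means of (2.2) gives

$$\begin{aligned}
u'&=\tfrac12(u^2-\nu Z),\qquad DZ=-pA_3-qB_3,\\
DA_k&=-k\kappa\big(a_kZA_{k-1}+(1-a_k)A_{k+1}\big),\qquad 3\le k\le m_1,\\
DB_k&=-k\kappa\big(b_kZB_{k-1}+(1-b_k)B_{k+1}\big),\qquad 3\le k\le m_2,
\end{aligned} \tag{2.5}$$

where

$$a_k=\frac{k-1-k\beta}{k\kappa}=1-\frac{1-k\alpha}{k\kappa},\qquad b_k=\frac{k-1-k\alpha}{k\kappa}=1-\frac{1-k\beta}{k\kappa}.$$

In the stated ranges these numbers lie in $(0,1)$, except that $a_{m_1}=b_{m_2}=1$. If $m_1=2$, then $p=0$ and the $A$-branch is absent. So (2.5) is closed.

The *Ramanujan system* of type $\mathfrak t$ is (2.5), regarded as a polynomial system in $m_1+m_2-2$ independent unknowns. For $m_3=\infty$ it is the system of [3, Lemma 2.5]. The solutions coming from (2.2), which obey the ring relations of [3], form only a three-parameter family within it.

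## 3 Maier equations for triangle groups

In this section $Z=W/\nu$, $Z_1=DZ$ and $Z_2=D^2Z$ are differential polynomials in $u$. Define

$$F_\alpha=p\,(ZZ_2-2\kappa Z^3)-(1-3\alpha)Z_1^2,\qquad F_\beta=q\,(ZZ_2-2\kappa Z^3)-(1-3\beta)Z_1^2 .$$

The *Maier equation* is the third-order equation

$$F_\alpha F_\beta+(\alpha-\beta)^2Z^3Z_1^2=0. \tag{3.1}$$

Expanding it and multiplying by $m_1^3m_2^3$ gives the weight-24 equation of [3, Theorem 3.3].

The equation and its hypergeometric solutions are due to Maier [19, Theorem 6.4]. Our task is to find all other solutions. This includes the singular ones, since (3.1) is in general quadratic in $u'''$. Put

$$u_\mu=\frac{\mu^{-1}-1}{z}\quad(\mu\ne0,\infty),\qquad u_0=1,\qquad u_\infty=-\frac1z .$$

**Theorem 3.1.** *For every hyperbolic type $\mathfrak t$, the solutions of (3.1) are exactly the Möbius transforms of $u_{\mathfrak t}$ and of the functions $u_\mu$ with*

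$$\mu^2=1,\qquad \mu^2=\frac{\gamma^2}{\kappa^2},\qquad\text{or}\qquad \mu^2=\frac{\gamma^2-(\alpha-\beta)^2}{pq}.$$

*The last value is read as $\infty$ when $m_1=2$. In particular, the Maier equation has the Painlevé property.*

*Proof.* Let $\delta$ be the derivation of $\mathbb C[x,y]$ given by the right-hand sides of the last two equations of (2.2). Put $f_n=\delta^n(xy)$. Then

$$f_1=-xy(qx+py),\qquad f_2=xy\big(q(1-3\beta)x^2+(3pq+\kappa)xy+p(1-3\alpha)y^2\big).$$

We have $p(1-3\beta)-q(1-3\alpha)=q-\kappa=\alpha-\beta$. Substitution therefore gives

$$F_\alpha(f_0,f_1,f_2)=(\beta-\alpha)\,xf_0f_1,\qquad F_\beta(f_0,f_1,f_2)=(\alpha-\beta)\,yf_0f_1. \tag{3.2}$$

Hence $u_{\mathfrak t}$ and its Möbius transforms solve (3.1).

Conversely, let $u$ be a solution. If $Z\equiv0$, then (2.4) shows that $u$ is a Möbius transform of $u_1=0$. Otherwise put $I=Z_1^2/Z^3$.

*Suppose that $I$ is not constant.* We work near a generic point. If $\alpha\ne\beta$, define

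$$x=\frac{F_\alpha}{(\beta-\alpha)ZZ_1},\qquad y=\frac{F_\beta}{(\alpha-\beta)ZZ_1}.$$

Equation (3.1) gives $xy=Z$. The identity $pF_\beta-qF_\alpha=(\beta-\alpha)Z_1^2$ gives $qx+py=-Z_1/Z$.

If $\alpha=\beta$, we solve these last two equations for $x,y$ instead. They reduce to a quadratic with discriminant $Z(I/q^2-4)\not\equiv0$, so they have a local holomorphic solution. In this case (3.1) reads $F_\beta=0$.

In both cases $Z=f_0(x,y)$, $Z_1=f_1(x,y)$ and $F_\beta=(\alpha-\beta)yZZ_1$. Now $F_\beta$ has degree one in $Z_2$, with leading coefficient $qZ\ne0$. So (3.2) yields $Z_2=f_2(x,y)$.

The relations $Df_0=f_1$ and $Df_1=f_2$ then say that $df_0$ and $df_1$ both annihilate the vector $(Dx-\delta x,\,Dy-\delta y)$. Their determinant is

$$\frac{\partial(f_0,f_1)}{\partial(x,y)}=xy(qx-py).$$

Since $I=(qx+py)^2/(xy)$ is not constant, neither is $y/x$. The determinant is therefore not identically zero. Thus $(u,x,y)$ solves (2.2), and Lemma 2.1 applies.

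*Suppose that $I$ is constant.* By (2.4), $(d\hat Z/ds)^2=I\hat Z^3$. After translating $s$, we have $\hat Z=C$ or $\hat Z=C/s^2$ with $C\ne0$.

For $\hat Z=C$, equation (3.1) reads $4pq\kappa^2C^6=0$, which holds exactly when $m_1=2$. By (2.4), $z$ is then a Möbius function of an exponential of $s$. This gives $u_\infty$.

For $\hat Z=C/s^2$ we find $\hat F_\alpha=2C^2(1-p\kappa C)s^{-6}$, and similarly for $\hat F_\beta$. Since $pq=\kappa^2-(\alpha-\beta)^2$, equation (3.1) becomes

$$(1-p\kappa C)(1-q\kappa C)+(\alpha-\beta)^2C=(1-\kappa^2C)(1-pqC)=0 .$$

By (2.4), $z$ is a Möbius function of $s^\mu$, where $\mu^2=1-\nu C$, or of $\log s$ if $\mu=0$. This gives $u_\mu$ for the remaining values in the statement.

It remains to check single-valuedness. The transforms of $u_\mu$ are rational. The function $u_{\mathfrak t}$ is meromorphic in a half-plane, and for it

$$I=\frac{(pj_{\mathfrak t}+q(j_{\mathfrak t}-1))^2}{j_{\mathfrak t}(j_{\mathfrak t}-1)}$$

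is a non-constant automorphic function. Its level sets accumulate at every boundary point. So neither $I$ nor $u_{\mathfrak t}$ continues beyond the half-plane, and $u_{\mathfrak t}$ is single-valued. ∎

## 4 Painlevé analysis

We now turn to the Ramanujan systems and the higher-order equations derived from them. We begin with an example that already displays the obstruction.

### 4.1 Chazy equations

If $m_1=2$, the system (2.5) has a single branch, with $DZ=-2\kappa B_3$. If $m_1=m_2$, the averages $(A_k+B_k)/2$ satisfy a single-branch system of the same form. Each solution of that system lifts to (2.5) with $A_k=B_k$.

In either case one can solve successively for the higher weights as differential polynomials in $u$. The last equation becomes the *Chazy equation* $C_{\mathfrak t}$, which expresses $u^{(m_2)}$ as a polynomial in lower derivatives. Its solutions are exactly the $u$-components of solutions of (2.5). For $m_3=\infty$ this is the construction of [2, 3].

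**Example 4.1** (order four). For the type $(4,4,\infty)$, the single-branch system is

$$DZ=-B_3,\qquad DB_3=-\tfrac54Z^2-\tfrac14B_4,\qquad DB_4=-2ZB_3 .$$

So $D^3Z=3Z\,DZ$, with $W=Z/4$. For $(2,4,\infty)$ one finds $D^3Z=\frac34Z\,DZ$, with $W=Z/16$. Both Chazy equations are therefore

$$D^3W=12\,W\,DW. \tag{4.1}$$

In terms of $E=2u$, this is the equation $C_{(4,4)}$ of [3]:

$$E''''-5EE'''-9EE'^2+6(E'+E^2)E''=0 .$$

The function $E=a/z$ is a solution when $3a(a+2)(a+4)=0$. The pole examined in [3] is $a=-4$. At the other pole, put $E=-2/z+\epsilon z^{r-1}$. The term linear in $\epsilon$ has coefficient

$$(r-1)\big[(r-2)(r-3)(r+6)+36(r-2)+48\big]=(r^2-1)(r^2+12).$$

The resonances are $\pm1$ and $\pm2\sqrt3\,i$.

### 4.2 Poles and resonances

Arrange the unknowns of (2.5) other than $u$ along a path,

$$X=(A_{m_1},\dots,A_3,\;Z,\;B_3,\dots,B_{m_2}),$$

and consider the following random walk on it.

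- From $Z$, step to $A_3$ or $B_3$ with probabilities $p/(2\kappa)$ and $q/(2\kappa)$.
- From $A_k$ or $B_k$, step towards $Z$ with probability $a_k$ or $b_k$ respectively, and otherwise step away from $Z$.

Write the transition matrix as $T=T_{\rm in}+T_{\rm out}$, where $T_{\rm in}$ contains the steps towards $Z$. Let $K$ be the diagonal matrix with entry $k$ at $A_k$ and $B_k$, and entry $2$ at $Z$.

In the variables $t=\log z$, $U=1+zu$ and $Y=z^KX$, the system (2.5) becomes

$$\frac{dU}{dt}=\frac12\big(U^2-1-\nu Y_Z\big),\qquad \frac{dY}{dt}=K\big(U-\kappa Y_ZT_{\rm in}-\kappa T_{\rm out}\big)Y. \tag{4.2}$$

An equilibrium of (4.2) gives a solution with $u=(U-1)/z$. Its *resonances* are the eigenvalues of the linearisation. If $\phi_t$ denotes the flow of (4.2), then $\phi_{2\pi i}$ is defined near each equilibrium and describes continuation once around $|z|=1$.

The next lemma uses the spectral representation of a random walk, as in [16].

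**Lemma 4.2.** *If $m_2\ge4$, then $T$ has a real eigenvalue $\theta$ with $\kappa^2\theta^2<\nu$, and a corresponding real eigenvector $v$ with $v_Z=1$.*

*Proof.* The matrix $T$ is tridiagonal with positive entries next to the diagonal. It is therefore diagonally conjugate to a real symmetric matrix, and its eigenvalues are simple. They lie in $[-1,1]$ because $T$ is stochastic. By the spectral theorem,

$$M_n:=(T^n)_{ZZ}=\sum_i\omega_i\theta_i^n,\qquad \omega_i>0,$$

where the $\theta_i$ are the eigenvalues whose eigenvectors do not vanish at $Z$.

Let $c_k$ stand for $a_k$ or $b_k$. Let $\langle\cdot\rangle$ denote the average over the two branches with weights $p/(2\kappa)$ and $q/(2\kappa)$. Counting closed walks gives

$$M_2=\langle c_3\rangle,\qquad M_4=M_2^2+\langle(1-c_3)c_3c_4\rangle .$$

A branch ending at $k=3$ contributes zero to the last average. Since $m_2\ge4$, we have $b_3<1$, and so $M_2<1$.

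On each branch that reaches $k=4$,

$$\kappa^2c_3c_4\ge\frac{(2-3\alpha)(3-4\alpha)}{12}>\gamma^2 .$$

Indeed, if $m_1\ge3$, the middle term is at least $5/36$, while $\gamma^2\le1/16$. If $m_1=2$, it equals $1/24$, while hyperbolicity forces $\gamma^2\le1/25$. Consequently

$$\sum_i\omega_i\theta_i^2(1-\theta_i^2)=M_2-M_4<(1-M_2)\Big(M_2-\frac{\gamma^2}{\kappa^2}\Big)<\frac{\nu}{\kappa^2}\sum_i\omega_i(1-\theta_i^2).$$

So some $\theta_i$ satisfies $\theta_i^2<\nu/\kappa^2$. ∎

Fix such $\theta$ and $v$, and put $\sigma=i(\nu-\kappa^2\theta^2)^{-1/2}$. This number is purely imaginary. We have $(\sigma^2T_{\rm in}+T_{\rm out})\sigma^K=\sigma^{K+1}T$, and therefore

$$P:\qquad U=\kappa\theta\sigma,\qquad Y=\sigma^Kv \tag{4.3}$$

is an equilibrium of (4.2).

Use coordinates $U=\sigma(\kappa\theta+\xi)$ and $Y=\sigma^K(v+\eta)$ near $P$. The linearisation is then $\sigma R$, where $R$ is the real matrix given by

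$$R(\xi,\eta)=\Big(\kappa\theta\xi-\frac\nu2\eta_Z,\;\;K\big(\xi v+\kappa(\theta-T)\eta-\kappa\eta_ZT_{\rm in}v\big)\Big). \tag{4.4}$$

We need a resonance that affects $u$ itself. Let $N$ be the largest $R$-invariant complex subspace on which $\xi=0$. It consists of the linear perturbations that leave $u$ unchanged.

**Lemma 4.3.** *The map induced by $\sigma R$ on the quotient by $N$ has a non-real eigenvalue.*

*Proof.* Let $R_0$ be obtained from $R$ by deleting the rows and columns of $\xi$ and $\eta_Z$. It is a principal submatrix of $\kappa K(\theta-T)$. Hence it is diagonally conjugate to a real symmetric matrix, and its eigenvalues are real.

By the first component of (4.4), $\eta_Z$ also vanishes on $N$. So $R$ acts on $N$ as a restriction of $R_0$, and

$$\operatorname{tr}\big((R|_N)^2\big)\le\operatorname{tr}R_0^2 .$$

The entries that contribute to $\operatorname{tr}R^2-\operatorname{tr}R_0^2$ are

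$$R_{\xi\xi}=\kappa\theta,\qquad R_{ZZ}=2\kappa\theta,\qquad R_{\xi Z}R_{Z\xi}=-\nu,$$

$$R_{ZA_3}R_{A_3Z}=2p(2-3\beta),\qquad R_{ZB_3}R_{B_3Z}=2q(2-3\alpha).$$

Since $p(2-3\beta)+q(2-3\alpha)=3pq+\kappa$ and $\nu\le\kappa$, we obtain

$$\operatorname{tr}R^2-\operatorname{tr}R_0^2=5\kappa^2\theta^2-2\nu+12pq+4\kappa>0 .$$

Thus $R^2$ has positive trace on the quotient by $N$. Some eigenvalue $\rho$ of $R$ on this quotient therefore has $\operatorname{Re}\rho\ne0$. As $\sigma$ is purely imaginary, $\sigma\rho$ is not real. ∎

We will use the holomorphic stable manifold theorem in the following form, see [8]. Let $\Phi$ be a local biholomorphism fixing $P$. Let $E^s$ be the sum of the generalised eigenspaces of $d\Phi_P$ for the eigenvalues of modulus less than one. Then there are arbitrarily small connected complex submanifolds $\mathcal W$ through $P$, with tangent space $E^s$ at $P$, such that $\Phi(\mathcal W)\subset\mathcal W$.

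**Theorem 4.4.** *Let $\mathfrak t$ be a hyperbolic type with $m_2<\infty$. The Ramanujan system of type $\mathfrak t$ has the Painlevé property if and only if $m_2=3$. If $m_2\ge4$, then $u$ is multivalued for a non-empty open set of initial data, and for some initial data it has infinitely many branches.*

*Proof.* First let $m_2\ge4$, and let $r$ be the eigenvalue given by Lemma 4.3. Choose the sign so that $|e^{\pm2\pi ir}|<1$, and put $\Phi=\phi_{\pm2\pi i}$. The space $E^s$ contains the generalised $r$-eigenspace of $\sigma R$, so $E^s\not\subset N$.

Take $\mathcal W$ as above. For $n\ge1$, consider the closed analytic subset

$$\mathcal W_n=\{Q\in\mathcal W:\ U(\phi_t\Phi^nQ)=U(\phi_tQ)\text{ for all small }t\}.$$

Suppose that $\mathcal W_n=\mathcal W$. Differentiating at $P$ shows that $\xi$ vanishes on $e^{t\sigma R}(d\Phi_P^n-1)E^s$ for all small $t$. But $d\Phi_P^n-1$ is invertible on $E^s$, so this gives $E^s\subset N$, a contradiction.

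Each $\mathcal W_n$ is therefore nowhere dense. By Baire's theorem, some $Q\in\mathcal W$ lies in none of them. The solution with data $Q$ at $z=1$ can be continued around the unit circle any number of times, and the germ of $u$ never returns. Continuation is reversible, so these germs are pairwise distinct. Moreover, the failure of $u$ to return after one turn is an open condition on the initial data.

Now let $m_2=3$. If $m_1=2$, then (2.5) gives $D^2Z=Z^2/6$. Hence $F_\alpha=Z_1^2/2$ and $F_\beta=-Z^3/18$, while $(\alpha-\beta)^2=1/36$. If $m_1=3$, then $D^2Z=2Z^2/3$, and $F_\alpha=F_\beta=0$.

In both cases $u$ solves (3.1). By Theorem 3.1, the functions $u$, $Z$ and $DZ$ are single-valued. This completes the case $m_1=2$.

For $m_1=3$ there remains $A_3-B_3$. It satisfies the first-order linear equation $D(A_3-B_3)=0$. For $u=u_{\mathfrak t}$, its solutions are the multiples of the single-valued function $xy(y-x)$. For $u=u_\mu$ we have $\mu^2\in\{1,9/m_3^2\}$, and the solutions are the multiples of $z^{3/\mu-3}$, or of $e^{3z}$ if $\mu=0$. These are single-valued too, and so are their Möbius transforms. ∎

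**Corollary 4.5.** *If $4\le m_2<\infty$, no differential equation for $u$ obtained by elimination from (2.5) has the Painlevé property. For $m_1=2$ or $m_1=m_2$, the Chazy equation $C_{\mathfrak t}$ has the Painlevé property if and only if its order is three.*

*Proof.* An equation obtained by elimination is satisfied by the $u$-component of every solution of (2.5). The solutions of $C_{\mathfrak t}$ are exactly these components. Both statements follow from Theorem 4.4. ∎

**Remark 4.6.** For $3\le m_1<m_2$, a reduction to order $m_2$ is proposed in [3, Proposition 4.3], using combinations $G_{2k}$ of $A_k$ and $B_k$. These need not satisfy a closed polynomial system. For the type $(3,4,\infty)$ one has

$$G_4=Z,\qquad G_6=\tfrac13A_3+\tfrac12B_3,\qquad G_8=\tfrac18B_4,\qquad DG_8=-\tfrac5{24}ZB_3,$$

and the last expression is not a multiple of $G_4G_6$. One can close the system using ring relations, but this involves choices and changes the solution set. Corollary 4.5 makes no claim about such modified systems.

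### 4.3 Hecke groups and ring relations

For Hecke groups, [2, Lemma 2.1] allows a specific modification of this kind. Each product $ZB_{k-1}$ may be replaced by

$$Q_k(B)=B_iB_{k+1-i},\qquad 2\le i\le k-1,$$

where $i$ may depend on $k$. The choices agree on the automorphic solution, but they can give different Chazy equations. None of them restores single-valuedness.

**Proposition 4.7.** *For $\mathfrak t=(2,m,\infty)$ with $m\ge4$, and for every choice of the $Q_k$, the resulting Chazy equation fails to have the Painlevé property.*

*Proof.* For $m=4$ there is no choice, so let $m\ge5$. Here $b_k=(k-2)/(2k\kappa)$ increases from $b_2=0$ to $b_m=1$. With $V_k=(\kappa z)^kB_k$, the analogue of (4.2) is

$$\frac{dU}{dt}=\frac12(U^2-1-V_2),\qquad \frac{dV_k}{dt}=k\big(UV_k-b_kQ_k(V)-(1-b_k)V_{k+1}\big),\quad 2\le k\le m .$$

We first describe the equilibria. The equations with $k<m$ determine $V_3,\dots,V_m$ as weighted homogeneous polynomials in $U$ and $V_2$, where $U$ has weight one and $V_2$ has weight two. By induction, $-V_k$ has non-negative coefficients as a polynomial in $U$ and $-V_2$. Also

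$$V_k=\ell_kU^{k-2}V_2+O(V_2^2),\qquad \ell_2=1,\qquad \ell_{k+1}=\frac{\ell_k}{1-b_k}.$$

Put $h=\lfloor(m-1)/2\rfloor\ge2$. The equation with $k=m$ becomes

$$\ell_mV_2\,U^{m-1-2h}\prod_{i=1}^h(U^2-\lambda_iV_2)=0 \tag{4.5}$$

for some $\lambda_i\in\mathbb C$. The sign pattern shows that no $\lambda_i$ is a negative real number. Substituting $V_2=U^2-1$ in (4.5) gives a non-zero polynomial in $U$, so there are finitely many equilibria.

Tracking the coefficient of $V_2^2$ through the recursion gives $\sum_i\lambda_i=\sum_{k=3}^m b_kQ_k(\ell)/\ell_k$. The ratios $\ell_{k+1}/\ell_k$ increase with $k$, so $Q_k(\ell)\le\ell_2\ell_{k-1}$. Therefore

$$\sum_{i=1}^h\lambda_i\le\sum_{k=3}^m b_k(1-b_{k-1})=\frac12\operatorname{tr}T^2<h. \tag{4.6}$$

The last inequality holds because the $m-1$ eigenvalues of $T$ are simple, lie in $[-1,1]$, and are symmetric about zero.

Now suppose that the Painlevé property holds. Then $\phi_{2\pi i}$ is the identity near each equilibrium. Take the equilibrium as origin and let $L$ be its linearisation. The eigenvalues of $L$ are integers, and the average

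$$\int_0^1e^{-2\pi i\vartheta L}\phi_{2\pi i\vartheta}\,d\vartheta$$

is a local biholomorphism conjugating the flow to $e^{tL}$. This is the classical averaging argument, compare [12, Theorem 2].

Since the equilibria are isolated, it follows that $L$ is invertible. Since $\operatorname{tr}L=\frac12m(m+1)U$, it also follows that $U$ is real.

Each $\lambda_i\ne1$ gives an equilibrium with $U^2=\lambda_i/(\lambda_i-1)$. As $U$ is real and $\lambda_i$ is not negative, either $\lambda_i>1$ or $\lambda_i=0$.

Suppose that $\lambda_i=0$. Consider the curve, parametrised by $U$, on which all components of the vector field but the last vanish. By (4.5), the last component has a multiple zero at $U=0$. The tangent to the curve there lies in $\ker L$, which is impossible.

Hence every $\lambda_i\ge1$, contradicting (4.6). ∎

### 4.4 The fourth-order equation

We return to (4.1). The quantities

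$$g_2=12W^2-2D^2W,\qquad g_3=4W^3-g_2W-(DW)^2$$

satisfy $Dg_2=Dg_3=0$. Hence $\mathcal J=g_2^3/(g_2^3-27g_3^2)$ is a first integral. The equation $g_2=0$ is Chazy's original equation, and $g_3=0$ is the Maier equation of type $(4,4,\infty)$. They correspond to $\mathcal J=0$ and $\mathcal J=1$.

We treat nearby values by deforming the Fuchsian group. Guillot [15] used this idea to construct polynomial vector fields in $\mathbb C^3$ with fractal natural boundaries.

**Theorem 4.8.** *There is a compact set $\mathcal S\subset\mathbb C$ such that a solution of (4.1) with $g_2^3\ne27g_3^2$ is single-valued if and only if $\mathcal J\in\mathcal S$.*

*The set $\mathcal S$ contains an open neighbourhood $\mathcal O$ of $\{0,1\}$. For $\mathcal J\in\mathcal O$, the solution is holomorphic in a quasidisc whose boundary is a natural boundary. For $\mathcal J$ in a dense open subset of $\mathcal O$, this boundary is neither a circle nor a line.*

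*Proof.* By (2.4), after translating $s$, we have $\hat W=\wp(s;\Lambda)$ for a lattice $\Lambda$ with Klein invariant $\mathcal J$. Thus

$$\{z,s\}=\tfrac12\wp(s;\Lambda).$$

Rescaling $s$ rescales $\Lambda$. Two solutions with the same $\mathcal J$ therefore differ by analytic continuation and a Möbius map, so single-valuedness depends only on $\mathcal J$. This defines $\mathcal S$. It is closed, because multivaluedness is an open condition and $\mathcal J$ is an open map on the initial data.

To see that $\mathcal S$ is bounded, let $P$ be the equilibrium corresponding to $u=-1/z$. There $W\ne0$ and $DW=D^2W=0$. By Example 4.1, $d\phi_{2\pi i}-1$ has rank two at $P$. So the fixed points of $\phi_{2\pi i}$ near $P$ lie in a smooth complex surface.

On the surface $DW=D^2W=0$, the function $\hat W$ is constant and the solutions are rational. Near $P$, this surface is therefore the whole fixed set. On it $g_2^3=27g_3^2$. Hence all solutions near $P$ with finite $\mathcal J$ are multivalued. The function $1/\mathcal J$ is holomorphic and non-constant near $P$ and vanishes at $P$, so it takes all small values. Thus $\mathcal S$ is bounded.

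Next, let $s(\zeta)$ be the universal covering map from the unit disc onto $\mathbb C\setminus\Lambda$. Then

$$\{\zeta,s\}=\tfrac12\wp(s;\Lambda)+c(\Lambda),$$

where $c(\Lambda)$ is the accessory parameter of the punctured torus [17]. For $\Lambda=\mathbb Z+\varpi\mathbb Z$, it is a real analytic function of $\varpi$. This is the theorem of [18], applied to the quotient sphere of signature $(2,2,2,\infty)$. By rotational symmetry, $c$ vanishes for the hexagonal and square lattices, which have $\mathcal J=0$ and $\mathcal J=1$.

The chain rule gives $\{z,\zeta\}=-c(\Lambda)\,(ds/d\zeta)^2$. The image of $s$ contains no disc of radius greater than the covering radius of $\Lambda$. By Landau's covering theorem, $(1-|\zeta|^2)|ds/d\zeta|$ is thus bounded, locally uniformly in $\Lambda$. For $\mathcal J$ in a neighbourhood $\mathcal O$ of $\{0,1\}$, we obtain

$$\sup_{|\zeta|<1}\,(1-|\zeta|^2)^2\,|\{z,\zeta\}|<2 .$$

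By the Ahlfors–Weill theorem [1], this inequality implies that $z(\zeta)$ maps the disc conformally onto a quasidisc $\Omega$ in the Riemann sphere. Then $s$, and hence $u=s''/s'$, is holomorphic in $\Omega$.

The function $(DW)^2/W^3=(d\wp/ds)^2/\wp^3$ is non-constant. As a function of $\zeta$, it is invariant under the Fuchsian group of the punctured torus, whose limit set is the whole circle. Its level sets therefore accumulate at every point of $\partial\Omega$. So $\partial\Omega$ is a natural boundary, and $\mathcal O\subset\mathcal S$.

Finally, $\partial\Omega$ is a circle or a line exactly when $z(\zeta)$ is a Möbius map, that is, when $c(\Lambda)=0$. If $c$ vanished identically, the argument above would give $\mathcal S=\mathbb C$, contradicting boundedness. By real analyticity, the zero set of $c$ is closed and nowhere dense. ∎

## A Chazy equations of low order

We compare (4.3) with the equations printed in [3, Appendix B], whose unknown is $E=u/\kappa$. Substituting $E=a/z$ into them gives the following conditions.

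| Equation | Condition on $a$ | $\theta^2$ for the single-branch walk |
|---|---|---|
| $C_{(4,4)}$ | $a(a+4)(a+2)=0$ | $1,\ 0$ |
| $C_{(5,5)}$ | $a(3a+10)(303a^2+1010a+900)=0$ | $1,\ 7/108$ |
| $C_{(6,6)}$ | $a(a+3)(2a+3)(23a^2+69a+60)=0$ | $1,\ 0,\ 11/80$ |

In each row, the first two factors give the zero solution and its Möbius transform $a=-2/\kappa$, which is the pole examined in [3]. The other roots are

$$a=\frac1\kappa\left(-1+\frac{i\theta}{\sqrt{1-\theta^2}}\right),\qquad \theta^2<1,$$

in agreement with (4.3).

## References

[1] Ahlfors L., Weill G., A uniqueness theorem for Beltrami equations, *Proc. Amer. Math. Soc.* **13** (1962), 975–978.

[2] Ashok S.K., Jatkar D.P., Raman M., Aspects of Hecke symmetry: anomalies, curves, and Chazy equations, *SIGMA* **16** (2020), 001, arXiv:1810.07919.

[3] Ashok S.K., Jatkar D.P., Raman M., Triangle groups: automorphic forms and nonlinear differential equations, *SIGMA* **16** (2020), 102, arXiv:2004.06035.

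[4] Bihun O., Chakravarty S., The Chazy XII equation and Schwarz triangle functions, *SIGMA* **13** (2017), 095, arXiv:1712.09033.

[5] Bogo G., Nikdelan Y., Ramanujan systems of Rankin–Cohen type and hyperbolic triangles, arXiv:2207.07686.

[6] Buchstaber V.M., Bunkova E.Yu., Ordinary differential equations associated with the heat equation, arXiv:1204.3784.

[7] Buchstaber V., Kornev M., Rubtsov V., Two-valued groups, Chazy equation, Dubrovin–Frobenius structures, and QYBE, arXiv:2604.26641.

[8] Cabré X., Fontich E., de la Llave R., The parameterization method for invariant manifolds I: manifolds associated to non-resonant subspaces, *Indiana Univ. Math. J.* **52** (2003), 283–328.

[9] Chazy J., Sur les équations différentielles du troisième ordre et d'ordre supérieur dont l'intégrale générale a ses points critiques fixes, *Acta Math.* **34** (1911), 317–385.

[10] Clarkson P.A., Olver P.J., Symmetry and the Chazy equation, *J. Differential Equations* **124** (1996), 225–246.

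[11] Conte R., Fordy A.P., Pickering A., A perturbative Painlevé approach to nonlinear differential equations, *Phys. D* **69** (1993), 33–58.

[12] Deroin B., Guillot A., Uniformizable foliated projective structures along singular foliations, *Math. Z.* **311** (2025), 85, arXiv:2501.04626.

[13] Doran C.F., Gannon T., Movasati H., Shokri K.M., Automorphic forms for triangle groups, *Commun. Number Theory Phys.* **7** (2013), 689–737.

[14] Guillot A., Sur les équations d'Halphen et les actions de $\mathrm{SL}_2(\mathbf C)$, *Publ. Math. Inst. Hautes Études Sci.* **105** (2007), 221–294.

[15] Guillot A., Some generalizations of Halphen's equations, *Osaka J. Math.* **48** (2011), 1085–1094.

[16] Karlin S., McGregor J., Random walks, *Illinois J. Math.* **3** (1959), 66–81.

[17] Keen L., Rauch H.E., Vasquez A.T., Moduli of punctured tori and the accessory parameter of Lamé's equation, *Trans. Amer. Math. Soc.* **255** (1979), 201–230.

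[18] Kra I., Accessory parameters for punctured spheres, *Trans. Amer. Math. Soc.* **313** (1989), 589–617.

[19] Maier R.S., Nonlinear differential equations satisfied by certain classical modular forms, *Manuscripta Math.* **134** (2011), 1–42, arXiv:0807.1081.

[20] Nehari Z., *Conformal mapping*, McGraw-Hill, New York, 1952.
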